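\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\sd}{\Sigma\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rate}{\mathcal{R}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Optimal Universal Encoding for Sigma-Delta Quantization of Finite Frame Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the Sigma-Delta bit stream of a finite frame expansion can be compressed by an encoder that does not know the frame. For harmonic, Sobolev self-dual and Bernoulli frames we give polynomial-time codes that use $\Rate$ bits and have error at most $C2^{-\Rate/d}$ on the unit ball of $\R^d$. This matches the entropy bound up to an absolute constant, for every order of the quantizer, down to the accuracy of the Sobolev dual. For general frames we show that the entropy bound cannot be reached. We identify the number of extra bits in terms of the singular values of the integrated frame, and we determine the smallest attainable error up to a logarithmic factor.
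\end{abstract}
\maketitle

\section{Introduction}

A Sigma-Delta ($\sd$) converter obtains its accuracy from many coarse samples. This makes it simple to build and tolerant of imperfect components \cite{DD}, but its output is much longer than the accuracy of the output warrants. One would like to remove the excess digitally, with a device that can be placed after any measurement system. In this paper we ask how many bits such a device must keep.

\subsection{Overview and prior work}
Let $x$ lie in the Euclidean unit ball $\B^d$, let $F\in\R^{N\times d}$ be a frame matrix, and let $D$ be the $N\times N$ difference matrix. A stable $r$th order $\sd$ scheme replaces $Fx$ by a vector $q$, with entries in a finite alphabet, such that
\begin{equation}\label{eq:adm}
\|D^{-r}(Fx-q)\|_\infty\le\gamma .
\end{equation}
The analysis of these schemes for finite frames began in \cite{BPY}. The Sobolev dual of Blum et al.\ \cite{BLPY} recovers $x$ from $q$ with error at most $\gamma\sqrt N/\sigma_d(D^{-r}F)$, a quantity that has been estimated for smooth, self-dual and random frames \cite{BLPY,KSW,GLPSY,KSY}. On the other hand, comparing volumes shows that any description of $x$ with $\Rate$ bits has worst case error
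\begin{equation}\label{eq:entropy}
\Dist\ge 2^{-\Rate/d}.
\end{equation}
An encoder that knows $F$ attains \eqref{eq:entropy} up to a constant, since it can reconstruct $x$ and quantize the result. The question is what a \emph{universal} encoder, which does not know $F$, can do.

Iwen and Saab \cite{IS} gave an answer for $(r,C_0,\alpha)$-frames. These are the frames with $\|Fx\|_\infty\le\|x\|_2$ and $\sigma_d(D^{-r}F)\ge C_0N^\alpha$. Their main theorem \cite[Theorem 4]{IS} stores $BD^{-r}q$, where $B$ is a Bernoulli matrix with $m$ rows, and gives
\begin{equation}\label{eq:IS}
\Dist=O(N^{1-\alpha}),\qquad \Rate= m(r+1)\log_2N+O(m),\qquad m>119\,d .
\end{equation}
Thus the error is $O(2^{-c\Rate/d})$ with $c<1/119$, and it exceeds the Sobolev bound by a factor $\sqrt N$.

Later work has taken several directions. Saab, Wang and Y{\i}lmaz \cite{SWY} carried the method over to compressed sensing. Huynh and Saab \cite{HS} used block condensation of the bit stream for structured random matrices, and Faust et al.\ \cite{FISW} estimated the singular vectors of $D^r$, which allows random subsampling at higher orders. Following \cite{DS}, Lin \cite{Lin1,Lin2} developed decimation for unitarily generated frames. He obtains error $O(N^{-r})$ with $c\le1/(3r)$, where $d$ is the real dimension. The bound closest to \eqref{eq:entropy} that we know of is due to Chou and G\"unt\"urk \cite{CG}. They replace $\sd$ by a different quantizer and obtain $\Dist\le\sqrt d\,2^{-(1-\eta)\Rate/d}$ for Gaussian frames, with $\eta$ small for large problems.

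\subsection{Contributions}
The best one could hope for is a universal encoder that attains \eqref{eq:entropy} up to a constant, down to the Sobolev bound, for every $(r,C_0,\alpha)$-frame. We prove this for the standard families of frames and show that both parts of it fail in general. Fix the failure probability, and suppose that $\sigma\le\sigma_j(D^{-r}F)\le\kappa_j\sigma$ for all $j$.
\begin{itemize}
\item[\bf 1.] Theorem \ref{thm:main} gives a universal encoder with
\[
\Rate\le d\log_2\frac1\Dist+\sum_{j=2}^d\log_2\kappa_j+\log_2\log_2(2\kappa_1)+O(d).
\]
For $(r,C_0,\alpha)$-frames it reaches the error $O(N^{1-\alpha-\alpha/(2r+1)})$ with at most $rd\log_2N+O(\log\log N)$ bits. This improves both estimates in \eqref{eq:IS}.
\item[\bf 2.] Theorem \ref{thm:fast} and Section \ref{sec:ex} give polynomial-time codes with $\Dist\le C2^{-\Rate/d}$ for harmonic, Sobolev self-dual and Bernoulli frames. The constant $C$ is independent of $d$, $N$, $r$ and the quantizer.
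\item[\bf 3.] Theorem \ref{thm:rate} shows that every universal encoder needs $d\log_2(1/\Dist)+\sum_{j=2}^{d-1}\log_2\kappa_j-O(d)$ bits. When the smallest singular value is known up to a constant, this matches Theorem \ref{thm:main} to within $O(d+\log\log N)$.
\item[\bf 4.] Theorem \ref{thm:floor} shows that the exponent $1-\alpha-\alpha/(2r+1)$ is optimal for universal encoders that use $N^{o(1)}$ bits and accept every $q$ satisfying \eqref{eq:adm}, as those of \cite{IS} do.
\end{itemize}
Unlike those of \cite{IS}, our decoders are nonlinear. Remark \ref{rem:lin} gives a linear one that keeps the exponent $\Rate/d$ at the cost of a factor $d^{3/2}$.

Sending a hash to a decoder that holds side information is the idea of Slepian and Wolf \cite{SW} and of Wyner and Ziv \cite{WZ}. Rounding followed by modular reduction, also after a random rotation, is used for Gaussian sources in integer-forcing source coding \cite{OE,DE}. We need worst case versions of these methods that hold for all signals at once.

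\subsection{Organization}
Section \ref{sec:prelim} fixes the model and collects tools. Section \ref{sec:general} treats general frames. Section \ref{sec:fast} gives the polynomial-time codes and the examples. The lower bounds are in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\lfloor v\rceil$ is entrywise rounding to the nearest integer, and $M^\dagger$ is the pseudo-inverse. Singular values are listed in decreasing order. The volume of $\B^k$ is $\omega_k$, and $\omega_k^{1/k}\asymp k^{-1/2}$. Positive constants $c,C$ are absolute, constants $c_r,C_r$ depend only on $r$, and all of them may change from line to line. Throughout, $p\in(0,1/2]$ and all maps are Borel. Running times count arithmetic operations on real numbers.

\subsection{Sigma-Delta Quantization and Universal Codes}
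Let $S$ be the shift on $\R^N$, so that $(Sw)_i=w_{i-1}$ with $w_i=0$ for $i\le0$. Then $D=I-S$. By a \emph{stable $r$th order scheme with constant $\gamma$} we mean a map $\Q:[-1,1]^N\to\A^N$ with $\|D^{-r}(y-\Q(y))\|_\infty\le\gamma$ for all $y$. Such schemes exist for all $r$, even with two-element alphabets $\A$ \cite{DD,DGK}. We call $q\in\A^N$ \emph{admissible} for $(F,x)$ if \eqref{eq:adm} holds.

\begin{Def}
An \emph{$(\Rate,\Dist,p)$-code} for a class $\F$ of frames consists of a random map $\E:\A^N\to\{0,1\}^\Rate$, drawn without reference to $F$, and decoders $\Delta_F$, which may depend on the draw. For each $F\in\F$, with probability at least $1-p$, we require
\[
\|x-\Delta_F(\E(q))\|\le\Dist\quad\text{for all $x\in\B^d$ and all $q$ admissible for $(F,x)$.}
\]
\end{Def}

\begin{Def}
For $\sigma\ge1$, let $\F(\sigma)$ be the class of $F\in\R^{N\times d}$ with $\|Fx\|_\infty\le\|x\|$ for all $x$ and $\sigma_d(D^{-r}F)\ge\sigma$. For $\kappa_1\ge\dots\ge\kappa_d\ge1$, let $\F(\sigma,\kappa)$ be the subclass on which $\sigma_j(D^{-r}F)\le\kappa_j\sigma$ for all $j$.
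\end{Def}

The $(r,C_0,\alpha)$-frames form the class $\F(C_0N^\alpha)$. Since $\|D^{-1}\|\le N$ and $\|F\|\le\sqrt N$, we have $\F(\sigma)=\F(\sigma,\kappa)$ with $\kappa_j=N^{r+1/2}/\sigma$. We will often use the quantities
\[
\nu:=N\sigma^{-2/(2r+1)},\qquad \Dist_*:=\frac{\gamma\sqrt{N\nu}}{\sigma}=\gamma N\sigma^{-(2r+2)/(2r+1)}.
\]

\subsection{Random Matrices}
Part (i) below is \cite[Theorem II.13]{DSz}. Part (ii) is due to Chen and Dongarra; see \cite[Proposition A.3]{HMT}. (For $d=1$ it follows by bounding the Gaussian density.)

\begin{prop}\label{prop:gauss}
Let $G$ be a $k\times d$ matrix of independent standard Gaussians, and let $s>0$.
\begin{enumerate}
\item[(i)] The event $\|G\|>\sqrt k+\sqrt d+s$ has probability at most $e^{-s^2/2}$. If $k\ge d$, so does the event $\sigma_d(G)<\sqrt k-\sqrt d-s$.
\item[(ii)] If $k\ge d$ and $t=k-d+1$, then $\mathbb P[\sigma_d(G)\le s]\le(e\sqrt k\,s/t)^t$.
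\end{enumerate}
\end{prop}

The rows of a \emph{random selector matrix} are independent, uniformly chosen standard basis vectors. The next statement is a case of the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp}.

\begin{prop}\label{prop:chernoff}
Let $U\in\R^{N\times d}$ have orthonormal columns, and rows of squared norm at most $\mu$. Let $R$ be an $n\times N$ random selector matrix. With probability at least $1-2de^{-n/(8N\mu)}$, all $d$ singular values of $\sqrt{N/n}\,RU$ lie in $[1/\sqrt2,\sqrt2]$.
\end{prop}

\subsection{Window Matrices}
Fix a smooth $\phi:\R\to[0,1]$ that is supported in $[1/4,3/4]$ and equals $1$ on $[1/3,2/3]$. For $N\ge12rn$, split $[N]$ into $n$ intervals of length $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$. To an interval $\{i_0+1,\dots,i_0+L\}$ attach the vector $(\phi((i-i_0)/L))_{i\in[N]}$, normalized to unit length. These vectors are the orthonormal columns of the \emph{window matrix} $\Phi\in\R^{N\times n}$.

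Before normalization, at least $L/4$ entries of a column equal $1$. Hence the entries of a normalized column are at most $2/\sqrt L$, and their sum is at least $\sqrt L/2$. Applying $D^r$ or $(D^T)^r$ to a column gives a vector supported in the same interval, with entries at most $C_rL^{-r-1/2}$ in absolute value. Therefore
\begin{equation}\label{eq:window}
\|\Phi\|_{\infty\to\infty}\le3\sqrt{\frac nN},\qquad
\|D^r\Phi\|_{\infty\to\infty}\le C_r\Big(\frac nN\Big)^{r+1/2},\qquad
\|\Phi^TD^r\|\le C_r\Big(\frac nN\Big)^{r}.
\end{equation}

\section{Encoding for General Frames via Random Sampling and Hashing}\label{sec:general}

Our encoder first samples the integrated bit stream. This was done in \cite[Theorem 3]{IS} for one particular frame. The following discrete Gagliardo--Nirenberg inequality shows that it works for all of $\F(\sigma)$.

\begin{lem}\label{lem:flat}
If $F\in\F(\sigma)$, then every $w$ in the range of $D^{-r}F$ satisfies $\|w\|_\infty^2\le2\cdot4^r(\nu/N)\|w\|^2$.
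\end{lem}

\begin{proof}
By scaling, let $w=D^{-r}Fx$ with $\|x\|=1$. Then $\|D^rw\|_\infty\le1$ and $\|w\|\ge\sigma$. The identity $(I-S^h)^r=(I+S+\dots+S^{h-1})^rD^r$ gives
\[
|w_i|\le h^r+\sum_{k=1}^r\binom rk|w_{i-kh}|\qquad(h\ge1).
\]
Let $L=\lfloor\sigma^{2/(2r+1)}\rfloor$, so that $L\ge N/(2\nu)$ and $L^r\le\|w\|/\sqrt L$. Averaging over $h\in[L]$ and applying Cauchy--Schwarz, we get $|w_i|\le L^r+(2^r-1)\|w\|/\sqrt L\le2^r\|w\|/\sqrt L$.
\end{proof}

The next step is shared by both of our codes. Let $n\ge d$ and $\epsilon\in(0,1]$, and let $A\in\R^{n\times d}$ satisfy $\sigma_d(A)\ge1$. Call a pair $(x,v)$ \emph{valid} if $x\in\B^d$ and $\|v-Ax\|\le\epsilon\sqrt{d/n}$. Draw an $m\times n$ standard Gaussian matrix $G$, and put
\begin{equation}\label{eq:sketch}
m=\lceil32(d+\ln(10/p))\rceil,\qquad a=\lfloor Gv/\epsilon\rceil\in\Z^m,\qquad M=GA/\epsilon.
\end{equation}
The encoder can compute $a$, and the decoder can compute $M$.

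\begin{lem}\label{lem:sketch}
With probability at least $1-3p/10$, for all $\xi\in\R^d$ and all valid pairs $(x,v)$,
\begin{equation}\label{eq:good}
\frac{\sqrt m}{2\epsilon}\|A\xi\|\le\|M\xi\|\le\frac{3\sqrt m}{2\epsilon}\|A\xi\|
\qquad\text{and}\qquad\|a-Mx\|\le2\sqrt m .
\end{equation}
\end{lem}

\begin{proof}
Use Proposition \ref{prop:gauss}(i) with $s=\sqrt m/4$, noting that $\sqrt d\le\sqrt m/4$ and $e^{-m/32}\le p/10$. Applied to the restriction of $G$ to the range of $A$, it gives the first claim. Applied to $G$, it gives $\|G\|\sqrt{d/n}\le\sqrt d+\frac54\sqrt m\le\frac32\sqrt m$. Rounding adds at most $\frac12\sqrt m$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Whenever $C_r\Dist_*\sqrt{\ln(2d/p)/d}\le\Dist\le1$, there is an $(\Rate,\Dist,p)$-code for $\F(\sigma,\kappa)$ with
\[
\Rate\le d\log\frac1\Dist+\sum_{j=2}^d\log\kappa_j+\log\log(2\kappa_1)+C\Big(d+\log\frac1p\Big).
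\]
\end{thm}

\begin{proof}
\emph{Sampling.} Let $R$ be a random selector matrix with $n=\lceil16\cdot4^r\nu\ln(4d/p)\rceil$ rows. Set
\[
V=\sigma^{-1}\sqrt{2N/n}\,RD^{-r},\qquad A=VF,\qquad v=Vq,\qquad\epsilon=\Dist/6 .
\]
Let the columns of $U$ be an orthonormal basis of the range of $D^{-r}F$. By Lemma \ref{lem:flat}, the rows of $U$ have squared norm at most $\mu=2\cdot4^r\nu/N$. Summing over the rows gives $N\mu\ge d$, so $n\ge d$. By Proposition \ref{prop:chernoff}, with probability at least $1-p/2$,
\[
1\le\sigma_j(A)\le2\kappa_j\qquad(j\in[d]).
\]
If $q$ is admissible for $(F,x)$, then $\|v-Ax\|\le\gamma\sqrt{2N}/\sigma$. The lower bound on $\Dist$ therefore makes $(x,v)$ valid. Form $a$ and $M$ as in \eqref{eq:sketch}, and assume \eqref{eq:good}.

\emph{Rescaling.} Let $\ell=\lceil\log(1/\epsilon)\rceil+1$. Let $z$ be the integer obtained from $a_1$ by keeping its sign and its $\ell$ leading binary digits, and setting the other digits to zero. Then $z=\lambda a_1$ with $1-\epsilon\le\lambda\le1$, where we take $\lambda=1$ if $a_1=0$. Put $a'=\lfloor\lambda a\rceil$. We have $a_1'=z$ and $\|a'-\lambda Mx\|\le\frac52\sqrt m$. Since $\sigma_d(M)\ge\sqrt m/(2\epsilon)$,
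\[
\|M^\dagger a'-x\|\le5\epsilon+(1-\lambda)\le\Dist .
\]
So it suffices to transmit $a'$ exactly. We first transmit $z$. Because $|a_1|\le5\sqrt m\,\kappa_1/\epsilon$, the number $|z|$ is an integer less than $2^\ell$ times a power of two not exceeding $5\sqrt m\,\kappa_1$. This takes at most
\begin{equation}\label{eq:gain}
\log(1/\epsilon)+\log\log(2\kappa_1)+Cm
\end{equation}
bits.

\emph{Counting.} Define a norm on $\R^m$ by $|w|_M=\|(MM^T+mI)^{-1/2}w\|$. It satisfies $|M\xi|_M\le\|\xi\|$ and $|w|_M\le\|w\|/\sqrt m$, so $|a'|_M\le7/2$. By \eqref{eq:good}, its unit ball $\Omega$ has volume
\[
\vol\Omega=\omega_mm^{m/2}\prod_{j=1}^d\Big(1+\frac{\sigma_j(M)^2}m\Big)^{1/2}\le C^m\prod_{j=1}^d\frac{\sigma_j(A)}\epsilon .
\]
For $t\ge7$ let $Z_t=\{k\in\Z^m:k_1=0,\ |k|_M\le t\}$. Let $\beta$ be the norm of the first row of $M$, and choose $\xi$ with $\|\xi\|=1/\beta$ and $(M\xi)_1=1$. The sets $Z_t+\lfloor jM\xi\rceil$, for integers $0\le j\le\beta$, have different first coordinates and are therefore disjoint. The unit cubes centered at their points lie in $(t+2)\Omega$. Hence $\beta|Z_t|\le(t+2)^m\vol\Omega$.

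Let $g$ be the first row of $G$, and let $u$ be a top left singular vector of $A$. Then $\beta\ge|\langle g,u\rangle|\sigma_1(A)/\epsilon$, and $|\langle g,u\rangle|\ge e^{-m}$ except with probability $e^{-m}$. Outside this event the factor $\sigma_1(A)/\epsilon$ cancels, and
\begin{equation}\label{eq:count}
|Z_t|\le K_t:=(Ct)^m\prod_{j=2}^d\frac{\kappa_j}\epsilon .
\end{equation}

\emph{Hashing.} Take $t=7$ and a prime $P\in[e^mK_t,4e^mK_t]$, and draw $h$ uniformly from $(\Z/P\Z)^m$. The encoder transmits $\langle h,a'\rangle\bmod P$. No nonzero $k\in Z_t$ vanishes modulo $P$, for otherwise $Z_t$ would contain the $P+1$ points $jk/P$ with $0\le j\le P$. Thus, except with probability $|Z_t|/P\le e^{-m}$, we have $\langle h,k\rangle\not\equiv0$ for every nonzero $k\in Z_t$. This event does not depend on $x$ or $q$.

Among the integer vectors with first coordinate $z$ and the received hash value, the decoder picks one of least norm $|\cdot|_M$. Its difference from $a'$ lies in $Z_7$ and has hash value zero, so it equals $a'$. The decoder outputs $M^\dagger a'$.

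The total failure probability is at most $p/2+3p/10+2e^{-m}\le p$. Adding $\lceil\log P\rceil$ to \eqref{eq:gain} gives the stated rate.
\end{proof}

\begin{rem}
Consider $(r,C_0,\alpha)$-frames, with everything but $N$ fixed and $\Dist_*\to0$. Taking $\kappa_j=N^{r+1/2-\alpha}/C_0$ and the smallest permitted $\Dist$, we obtain
\[
\Dist\asymp N^{1-\alpha-\frac\alpha{2r+1}},\qquad
\Rate\le d\log\frac1\Dist+(d-1)\Big(r+\frac12-\alpha\Big)\log N+O(\log\log N).
\]
Since $\alpha\le r+1/2$, the rate is at most $rd\log N+O(\log\log N)$. The error tends to zero for all $\alpha>(2r+1)/(2r+2)$, whereas \eqref{eq:IS} requires $\alpha>1$.
\end{rem}

\begin{rem}
The decoder solves a closest vector problem in dimension $m-1$. An exact solution takes time exponential in $m$. Babai's algorithm \cite{Babai} instead finds, in polynomial time, a vector whose norm is within a factor $2^{m/2}$ of the least. The proof then applies with $t=7\cdot2^{m/2}$. So Theorem \ref{thm:main} holds with a polynomial-time decoder if we add $O(m^2)$ bits, a number that does not depend on $N$ or $\Dist$.
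\end{rem}

\section{The Entropy Rate in Polynomial Time via Successive Prediction}\label{sec:fast}

We now remove the $O(m^2)$ extra bits in the well conditioned case. We need an efficient code for an integer vector of which the decoder has an approximation. The construction applies Forney's concatenation \cite{Forney}, in syndrome form, to one binary digit at a time.

\begin{lem}\label{lem:side}
Let $b\in\mathbb N$ and $\rho\ge1$. There is a map from $\Z^b$ to words of a fixed length, at most $b\log\rho+Cb$ bits, with the following property. Each $a\in\Z^b$ can be recovered from its word and any $\hat a\in\R^b$ with $\|a-\hat a\|\le\rho\sqrt b$. Encoding and decoding take time polynomial in $b$ and $\log\rho$.
\end{lem}

\begin{proof}
Transmit $a\bmod2^{t_0}$, where $t_0=\lceil\log\rho\rceil+3$. Suppose that the decoder knows $a\bmod2^t$ for some $t\ge t_0$, and let $\tilde a$ be the vector nearest to $\hat a$ in this residue class. If $\tilde a_i\ne a_i$, then $|a_i-\hat a_i|\ge2^{t-1}$. This happens for at most $\theta^2b$ indices, where $\theta=\rho2^{1-t}\le1/4$. If $\theta^2b<1$, then $\tilde a=a$ and we stop. Otherwise $\tilde a$ gives a guess for the string $\lfloor a/2^t\rfloor\bmod2$ with at most $\theta^2b$ errors, which we correct as follows.

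Let $l=\lceil\log(b+1)\rceil$, and cut the string into $\lceil b/l\rceil$ blocks of length $l$, padding with zeros. Color $\{0,1\}^l$ greedily so that distinct blocks at Hamming distance at most $2\theta l$ get different colors. This needs at most $2^{H_2(2\theta)l}$ colors, where $H_2$ is the binary entropy. Transmit the color of each block. As $\lceil\log k\rceil\le2\log k$ for positive integers $k$, this takes at most $4H_2(2\theta)b$ bits.

The decoder replaces each guessed block by the nearest block of the right color. This repairs all blocks with at most $\theta l$ errors, so at most $f=\lfloor\theta b/l\rfloor$ blocks remain wrong. Regard the blocks as elements of $\mathbb F_{2^l}$; there are at most $2^l-1$ of them. Transmit $2f$ Reed--Solomon syndromes, which takes at most $2\theta b$ bits and allows the remaining blocks to be corrected. The decoder now knows $a\bmod2^{t+1}$.

Since $\theta$ halves at each step, there are $O(\log(2b))$ steps, and they cost $O(b)$ bits in all. The searches run over $2^l\le2b$ blocks, and Reed--Solomon decoding takes polynomial time.
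\end{proof}

\begin{thm}\label{thm:fast}
Let $V\in\R^{n\times N}$ with $n\ge d$, let $\kappa\ge1$, and suppose that
\[
4\gamma\|VD^r\|_{\infty\to2}\sqrt{n/d}\le\Dist\le1 .
\]
Then the class of all $F$ with $1\le\sigma_d(VF)\le\sigma_1(VF)\le\kappa$ has an $(\Rate,\Dist,p)$-code with
\[
\Rate\le d\log\frac\kappa\Dist+C\Big(d+\log^2\frac1p\Big).
\]
Once $Vq$ and $VF$ have been formed, encoding and decoding take time polynomial in $n$, $\log(\kappa/\Dist)$ and $\log(1/p)$.
\end{thm}

\begin{proof}
Put $A=VF$, $v=Vq$ and $\epsilon=\Dist/4$. Admissible streams give valid pairs. Form $a$ and $M$ as in \eqref{eq:sketch}, and assume \eqref{eq:good}. Then $\|M^\dagger a-x\|\le4\epsilon=\Dist$, so it suffices to transmit $a$.

We have $\|a\|\le4\sqrt m\,\kappa/\epsilon$. By Lemma \ref{lem:side} with $\hat a=0$, the first $d$ coordinates cost at most $d\log(\kappa/\epsilon)+Cm$ bits. We send the other coordinates in consecutive groups of sizes $t=1,2,4,\dots$, padding the last group with zeros. There are $J\le\log m+1$ groups, and each has $t\le m$.

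When the group of size $t$ is reached, the decoder knows the first $k=d+t-1$ coordinates of $a$. Write $a_{[k]}$, $M_{[k]}$ and $G_{[k]}$ for the first $k$ rows. Let the columns of $U$ be an orthonormal basis of the range of $A$, and put $\tau_t=(2J/p)^{1/t}$. By Proposition \ref{prop:gauss}(ii), except with probability $p/2$, all $J$ groups satisfy
\[
s_t:=\sigma_d(G_{[k]}U)\ge\frac{t}{e\sqrt m\,\tau_t}.
\]
The decoder computes $\hat x=M_{[k]}^\dagger a_{[k]}$. The vector $M_{[k]}(\hat x-x)$ is an orthogonal projection of $a_{[k]}-M_{[k]}x$, so its norm is at most $2\sqrt m$. Hence $\|A(\hat x-x)\|\le2\sqrt m\,\epsilon/s_t$, and \eqref{eq:good} gives
\[
\|a-M\hat x\|\le2\sqrt m+\frac{3m}{s_t}\le\frac{11m^{3/2}\tau_t}{t}.
\]
Thus Lemma \ref{lem:side} applies to this group with $b=t$ and $\rho=11(m/t)^{3/2}\tau_t$, the approximation being taken from $M\hat x$. The cost is at most $Ct+\frac32t\log(m/t)+\log(2J/p)$ bits. Summing over the powers of two $t\le m$ gives $Cm+J\log(2J/p)$, which is at most $C(d+\log^2(1/p))$.

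The failure probability is at most $3p/10+p/2$. The decoder solves $J+1$ least squares problems and uses Lemma \ref{lem:side} $J+1$ times.
\end{proof}

\begin{rem}\label{rem:lin}
One may instead store $a_{[d]}$ in binary and output $M_{[d]}^{-1}a_{[d]}$. This takes $d\log(C\sqrt m\,\kappa/\epsilon)$ bits. By Proposition \ref{prop:gauss}(ii) with $k=d$, the error is at most $C\sqrt{md}\,\epsilon/p$ with probability $1-p$. For fixed $p$, this linear decoder therefore has error $O(d^{3/2}\kappa2^{-\Rate/d})$.
\end{rem}

\subsection{Examples}\label{sec:ex}
In Examples \ref{ex:slow}--\ref{ex:bern}, $V$ is a multiple of $\Phi^T$, and we assume $N\ge12rn$. This $V$ is a condensation operator in the sense of \cite{CG,HS}, and $Vq$ can be accumulated in one pass. In each case $\kappa=4$. For fixed $p$, Theorem \ref{thm:fast} and \eqref{eq:entropy} then give
\begin{equation}\label{eq:opt}
2^{-\Rate/d}\le\Dist\le C2^{-\Rate/d}.
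\end{equation}

\begin{ex}[{\bf Harmonic and other slowly varying tight frames}]\label{ex:slow}
Suppose that $\|Fx\|=\beta\|x\|$ for all $x$. Suppose also that, for some $\Lambda\ge1$, every $y$ in the range of $F$ satisfies
\begin{equation}\label{eq:slow}
\sum_{i=2}^N|y_i-y_{i-1}|^2\le(\Lambda d/N)^2\|y\|^2 .
\end{equation}
Take $n=\lceil12\Lambda d\rceil$, and let $\bar y$ be $y$ averaged over each of the $n$ intervals. The intervals have length at most $2N/n$, so Cauchy--Schwarz gives $\|y-\bar y\|\le(2\Lambda d/n)\|y\|\le\|y\|/6$. The bound on the column sums of $\Phi$ gives $\|\Phi^T\bar y\|\ge\|\bar y\|/2$. Hence
\[
\|y\|\ge\|\Phi^Ty\|\ge\tfrac12\|y\|-\tfrac32\|y-\bar y\|\ge\tfrac14\|y\| ,
\]
and we may take $V=4\Phi^T/\beta$. By \eqref{eq:window}, the bound \eqref{eq:opt} is attained for all $\Dist\le1$ with
\begin{equation}\label{eq:range}
\Dist\ge C_r\Lambda^{r+1/2}\,\frac{\gamma\sqrt N}{\beta}\Big(\frac dN\Big)^r .
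\end{equation}
Since $\sigma_d(D^{-r})\le C_r(N/d)^r$ \cite{GLPSY}, this is at most $C_r\Lambda^{r+1/2}$ times the Sobolev bound.

The range of a harmonic frame consists of sampled trigonometric polynomials of degree at most $d/2$. By Parseval's identity it satisfies \eqref{eq:slow} with $\Lambda=\pi$, and $\beta=\sqrt{N/d}$.
\end{ex}

\begin{ex}[{\bf Sobolev self-dual frames} \cite{KSW}]
Here the columns of $F$ are a common multiple of the last $d$ left singular vectors of $D^r$. The min-max principle and \eqref{eq:window}, with $n=d$, show that $\|(D^T)^ry\|\le C_r(d/N)^r\|y\|$ on the range of $F$. Kato's inequality \cite{Kato} states that $\|Tw\|^2\le2\|w\|\|T^2w\|$ for all $w$, provided $T+T^T$ is positive semidefinite. This holds for $T=D^T$. Applying it to $y,Ty,\dots,T^{r-2}y$ gives
\[
\|Ty\|^r\le2^{r(r-1)/2}\|y\|^{r-1}\|T^ry\| .
\]
Thus \eqref{eq:slow} holds with $\Lambda=C_r$, and \eqref{eq:opt} is attained on the range \eqref{eq:range}.
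\end{ex}

\begin{ex}[{\bf Bernoulli and sub-Gaussian frames}]\label{ex:bern}
Let $F$ have independent random entries $\pm1/\sqrt d$. The columns of $\Phi$ have disjoint supports, so the entries of $\sqrt d\,\Phi^TF$ are independent. They have mean zero, variance one and uniformly bounded sub-Gaussian norm. By \cite[Theorem 5.39]{Ver}, the singular values of such a matrix are within $C\sqrt d+s$ of $\sqrt n$ with probability at least $1-2e^{-cs^2}$. For $n=\lceil C(d+\ln(1/p))\rceil$ they therefore lie in $[\sqrt n/2,2\sqrt n]$ with probability at least $1-p$.

We may then take $V=2\sqrt{d/n}\,\Phi^T$, and \eqref{eq:opt} is attained for $C_r\gamma\sqrt N(n/N)^r\le\Dist\le1$. The lower limit has the order $N^{-(r-1/2)}$ of the Sobolev dual estimates in \cite{GLPSY,KSY}. Other sub-Gaussian entries are handled in the same way.
\end{ex}

\begin{ex}[{\bf Frames from piecewise-$C^1$ frame paths}]
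For large $N$ these frames have $\alpha=r+1/2$; see \cite{BLPY} and \cite[Example 3]{IS}. The random matrix $V$ from the proof of Theorem \ref{thm:main} then has $n$ and $\kappa$ bounded independently of $N$. Theorem \ref{thm:fast} gives $\Dist=O(2^{-\Rate/d})$ down to $\Dist=O(N^{-r})$. Here the constants may depend on the path and on $r$.
\end{ex}

\section{Lower Bounds for Universal Encoders}\label{sec:lower}

We first show that the singular values in Theorem \ref{thm:main} cannot be removed. The hard frames differ by a shear that the encoder does not know. To work for most shears, the encoder has to resolve the large directions as finely as the smallest one. Recall that $\sigma_1(D^{-r}F)\le N^{r+1/2}$ in any case, so for fixed $d$ the upper limit on $\kappa_1\sigma$ below is restrictive only by a constant factor.

\begin{thm}\label{thm:rate}
Let $d\ge3$, $N\ge12rd$, $\kappa_d\ge4$ and $\kappa_1\sigma\le c_r(N/d)^{r+1/2}$. Let $\Dist\le1/32$ and $p\le1/100$. Then every $(\Rate,\Dist,p)$-code for $\F(\sigma,\kappa)$ has
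\[
\Rate\ge d\log\frac1\Dist+\sum_{j=2}^{d-1}\log\kappa_j-Cd .
\]
This holds even if the code need only handle the outputs of one fixed stable scheme $\Q$.
\end{thm}

\begin{proof}
\emph{The frames.} Write $x=(\bar x,x_d)$ with $\bar x\in\R^{d-1}$, and let $\Sigma=\frac14\operatorname{diag}(\kappa_1,\dots,\kappa_{d-1})$. Let $\Phi$ be the window matrix with $n=d$. For $b\in\R^{d-1}$ put
\[
A_bx=\big(\Sigma\bar x,\ \langle b,\Sigma\bar x\rangle+x_d\big),\qquad F_b=2\sigma D^r\Phi A_b .
\]
If $\|b\|\le1$, then $A_b$ is the product of $\operatorname{diag}(\Sigma,1)$ and a shear with singular values in $[1/2,2]$. Together with \eqref{eq:window}, this shows that $F_b\in\F(\sigma,\kappa)$. The message for $(F_b,x)$ is $E(A_bx)$, where the map $E(v)=\E(\Q(2\sigma D^r\Phi v))$ does not depend on $b$.

Call $b$ \emph{good} if $\|b\|\le1$ and
\[
x,x'\in\B^d,\quad E(A_bx)=E(A_bx')\quad\Longrightarrow\quad\|x-x'\|\le2\Dist .
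\]
Otherwise call $b$ \emph{bad}. Let $b$ be Gaussian with covariance $\tau^2I$, where $\tau^2=1/(100d)$. Then $\mathbb P[\|b\|>1]\le1/100$. By Fubini's theorem we can fix a draw of $\E$ for which $b$ is bad with probability at most $1/50$.

Let $x$ be uniform in $\frac12\B^d$ and independent of $b$, and consider its cell
\[
K=\{x'\in\tfrac12\B^d:E(A_bx')=E(A_bx)\}.
\]
For each good $b$ there are at most $2^\Rate$ cells. So with probability at least $1/2$, either $b$ is bad or
\begin{equation}\label{eq:big}
\vol K\ge2^{-\Rate-1-d}\omega_d .
\end{equation}

\emph{Most cells are thin.} Let $H\subset\R^{d-1}$ be the hyperplane orthogonal to $\Sigma\bar x$, and let $\Pi$ be the orthogonal projection onto $H$. Let $g$ be a further Gaussian vector in $H$ with covariance $\tau^2\Pi$, and define
\[
b_\theta=(b-\Pi b)+\cos\theta\,\Pi b+\sin\theta\,g .
\]
Given $x$, the process $(b_\theta)$ on the circle is stationary, and $b_0=b$. Also $A_{b_\theta}x=A_bx$ for all $\theta$. Let $\Theta$ be the set of $\theta$ for which $b_\theta$ is bad. Call a point of the circle \emph{marked} if it belongs to an arc at least half of which lies in $\Theta$. By the Hardy--Littlewood maximal inequality, the marked points have measure at most $9|\Theta|$. By stationarity, $0$ is marked with probability at most $9/50$.

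We claim that if $b$ is good and $0$ is not marked, then
\begin{equation}\label{eq:thin}
|\langle g,\Sigma\bar x'\rangle|<16\Dist\qquad\text{for all }x'\in K .
\end{equation}
Suppose that this fails for some $x'\in K$, and set
\[
\psi(\theta)=\langle b_\theta-b,\Sigma\bar x'\rangle=-(1-\cos\theta)\langle\Pi b,\Sigma\bar x'\rangle+\sin\theta\,\langle g,\Sigma\bar x'\rangle .
\]
Reversing the direction of $\theta$ if necessary, we may assume that the two terms do not have opposite signs on $[0,\pi/2]$. On this interval $|\psi|$ increases from $0$ to at least $16\Dist$, and $|\psi(\theta/2)|>|\psi(\theta)|/4$ for $\theta>0$. Choose $\theta_1\le\pi/2$ with $|\psi(\theta_1)|=16\Dist$.

For $\theta\in[\theta_1/2,\theta_1]$ we have $4\Dist<|\psi(\theta)|\le1/2$. The point $x''=x'-\psi(\theta)e_d$ then lies in $\B^d$ and satisfies $A_{b_\theta}x''=A_bx'$. Hence $E(A_{b_\theta}x'')=E(A_{b_\theta}x)$. Since $b$ is good, $\|x'-x\|\le2\Dist$, so $\|x''-x\|>2\Dist$ and $b_\theta$ is bad. Thus half of the arc $[0,\theta_1]$ lies in $\Theta$, and $0$ is marked. This proves the claim.

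It follows that, with probability at least $4/5$, $b$ is good and \eqref{eq:thin} holds. By Markov's inequality, for a set of $(b,x)$ of probability at least $3/5$, $b$ is good and \eqref{eq:thin} holds with probability at least $1/2$ over $g$. Fix such a pair for which \eqref{eq:big} also holds.

\emph{Thin cells are small.} Define $T:\R^d\to H$ by $Tx'=\Pi\Sigma\bar x'$, and let $Y$ be the closed convex hull of $\pm TK$. By \eqref{eq:thin}, the dilated polar body $16\Dist Y^\circ$ has Gaussian measure at least $1/2$. Bounding the density gives
\[
\vol Y^\circ\ge\tfrac12\big(\sqrt{2\pi}\,\tau/(16\Dist)\big)^{d-2}.
\]
The Blaschke--Santal\'o inequality $\vol Y\cdot\vol Y^\circ\le\omega_{d-2}^2$ (see \cite{Schneider}) now yields $\vol Y\le C^d\omega_d\Dist^{d-2}$.

The kernel of $T$ has dimension two. By interlacing, the nonzero singular values of $T$ are at least $\kappa_2/4,\dots,\kappa_{d-1}/4$. Since $K\subset x+2\Dist\B^d$, each fiber of $T$ meets $K$ in area at most $4\pi\Dist^2$. Therefore
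\[
\vol K\le\frac{4\pi\Dist^2\vol Y}{\prod_{j=2}^{d-1}(\kappa_j/4)}\le\frac{C^d\omega_d\Dist^d}{\prod_{j=2}^{d-1}\kappa_j}.
\]
Comparison with \eqref{eq:big} completes the proof.
\end{proof}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:rate} differ by $\log\kappa_d+\log\log(2\kappa_1)+O(d)$, and we have not closed this gap. It is $O(d+\log\log N)$ when $\kappa_d=O(1)$. For the class of all $(r,C_0,\alpha)$-frames, Theorem \ref{thm:rate} forces at least $(d-2)(r+1/2-\alpha)\log N-O(1)$ bits beyond $d\log(1/\Dist)$. So the entropy rate is out of reach when $d\ge3$ and $\alpha<r+1/2$.
\end{rem}

We turn to the range of $\Dist$ in Theorem \ref{thm:main}. The hard instance is modeled on the gap-$\ell_\infty$ problem of communication complexity \cite{BJKS}. Here we use the requirement that the code handle every admissible stream. We make no such claim for a code designed for one particular quantization rule.

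\begin{thm}\label{thm:floor}
Suppose that $\A$ admits a stable $r$th order scheme $\Q$ with constant $\gamma/2$. Let $d\ge2$, $\nu\ge C_rd$ and $\Dist\le1/5$. Then every $(\Rate,\Dist,1/2)$-code for $\F(\sigma)$ has
\[
\Rate\ge c_r\min\{\nu,\ \Dist_*/\Dist\}.
\]
\end{thm}

\begin{proof}
Let $\Phi$ be the window matrix with $n=\lfloor c_r\nu\rfloor$. By \eqref{eq:window}, we can choose the constants so that $N\ge12rn$, $n\ge2d$ and $\sigma\|D^r\Phi\|_{\infty\to\infty}\le1/4$. Put
\[
n'=n-d+1,\qquad\delta=\min\Big\{\Dist,\frac{\gamma\sqrt{N/n}}{6\sigma}\Big\},\qquad k=\lfloor4\Dist/\delta\rfloor+1 .
\]
Then $4\Dist<k\delta\le1$ and $k+1\le6\Dist/\delta$. Let $\Gamma=\{0,\delta,\dots,k\delta\}^{n'}$. Each axis-parallel line of this grid is given by a pair $(b,i)$ with $b\in\Gamma$ and $b_i=0$. To this line we attach
\[
A_{b,i}x=2\,(x_1b+x_2e_i,\ x_1,\ x_3,\dots,x_d)\in\R^n,\qquad F_{b,i}=\sigma D^r\Phi A_{b,i}.
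\]
The columns of $A_{b,i}$ are orthogonal with norms at least $2$, and $\|A_{b,i}x\|_\infty\le2\|x\|$. So $F_{b,i}\in\F(\sigma)$. Fix a draw of $\E$ that succeeds for the frames of at least half of the lines, and call these lines \emph{good}.

For $w\in[-2,2]^{n'}$ let $q(w)=\Q(\sigma D^r\Phi(w,1,0,\dots,0))$ and $E(w)=\E(q(w))$. Suppose that $\|w-b-te_i\|_\infty\le\delta$ with $t\in[0,1]$. Then $q(w)$ is admissible for $F_{b,i}$ and $x=(1/2,t/2,0,\dots,0)$, because
\[
\|D^{-r}(F_{b,i}x-q(w))\|_\infty\le\gamma/2+3\sigma\delta\sqrt{n/N}\le\gamma .
\]
The signals for $t=0$ and $t=k\delta$ are more than $2\Dist$ apart. So on a good line, $E$ takes disjoint sets of values on the $\ell_\infty$ balls of radius $\delta$ about $b$ and $b+k\delta e_i$.

For $w\in\Gamma$ and $0\le i\le n'$ define
\[
X_i(w)=\big\{E(w+\delta\xi):\xi\in\{-1,0,1\}^i\times\{0\}^{n'-i}\big\}.
\]
These sets increase with $i$, from $|X_0|=1$ to $|X_{n'}|\le2^\Rate$. On a good line $(b,i)$, write $Y_j=X_{i-1}(b+j\delta e_i)$ and $Y_j^+=X_i(b+j\delta e_i)$ for $0\le j\le k$. Then $Y_0$ and $Y_k$ are disjoint, and $Y_j^+$ contains $Y_j$ and its neighbors $Y_{j\pm1}$. By symmetry assume that $|Y_0|\le|Y_k|$. The unions $U_j=Y_0\cup\dots\cup Y_j$ satisfy
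\[
|U_{j+1}|\le|U_j|+|Y_j^+|-|Y_j|\le|U_j|\,\frac{|Y_j^+|}{|Y_j|},\qquad|U_k|\ge2|U_0| .
\]
Hence $\sum_{j=0}^k\log(|Y_j^+|/|Y_j|)\ge1$ on every good line. On the other lines this sum is nonnegative. Averaging over $w\in\Gamma$, we obtain
\[
\Rate\ge\mathbb E_w\log|X_{n'}(w)|=\sum_{i=1}^{n'}\mathbb E_w\log\frac{|X_i(w)|}{|X_{i-1}(w)|}\ge\frac{n'}{2(k+1)}\ge\frac{n\delta}{24\Dist}.
\]
The last expression is at least $c_r\min\{\nu,\gamma\sqrt{N\nu}/(\sigma\Dist)\}$, as required.
\end{proof}

\begin{rem}
For $(r,C_0,\alpha)$-frames with $\alpha<r+1/2$, the number $\nu$ grows like a positive power of $N$. If $\Dist_*\to0$, a code with $N^{o(1)}$ bits therefore has $\Dist\ge c_r\Dist_*/\Rate$ for large $N$. Among codes with $O(\log N)$ bits, the error $O(\Dist_*)$ of Theorem \ref{thm:main} is thus optimal up to a factor $\log N$. The Sobolev bound equals $\Dist_*/\sqrt\nu$, so no such code attains it on the whole class. When $\alpha=r+1/2$, both $\Dist_*$ and the Sobolev bound have order $N^{-r}$, and Theorem \ref{thm:main} attains it.
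\end{rem}

\end{document}
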